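# BV functions on Borel metric measure spaces: equivalence of definitions and precise representatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Pasqualetto and Shanmugalingam proved that the definitions of BV by relaxation, by approximation modulus and by test plans agree isometrically on locally complete metric measure spaces. We prove this for every metric measure space that is Borel in its completion, and we add a stronger definition with no exceptional curves or points. The Borel hypothesis is sharp: the same statement for analytic spaces is equivalent to analytic determinacy, and for arbitrary spaces it is false. The results answer all three questions posed by those authors.

## 1. Introduction

### Setting

As in [APS], a *metric measure space* $(X,d,\mathfrak m)$ is a metric space with a σ-finite Radon measure. Radon means finite on compact sets, inner regular on open sets, and outer regular. Write
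$$\operatorname{lip}_a h(x)=\inf_{r>0}\operatorname{Lip}(h|_{B(x,r)}).$$
For a Borel set $Y\subset X$, let $\mathcal A(Y)$ be the space of bounded, integrable, locally Lipschitz functions on $Y$. For $f\in L^1(X)$ put
$$V(f;Y)=\inf\Big\{\liminf_n\int_Y\operatorname{lip}_a h_n\,d\mathfrak m:\ h_n\in\mathcal A(Y),\ h_n\to f\text{ in }L^1(Y)\Big\},$$
where $\operatorname{lip}_a$ is computed in the metric space $Y$. For open $\Omega$ one writes $|Df|(\Omega)=V(f;\Omega)$. The space $BV(X)$ is defined by $|Df|(X)<\infty$.

A *test plan* on $Y$ is a Radon probability measure $\pi$ on $C([0,1];Y)$ that is concentrated on $L$-Lipschitz curves and whose time marginals are all at most $C\mathfrak m$. The least such constants are $\operatorname{Lip}(\pi)$ and $\operatorname{Comp}(\pi)$. Let $|Df|^\star_{tp}(Y)$ be the least $c\in[0,\infty]$ such that
$$\int\big(f(\gamma_1)-f(\gamma_0)\big)\,d\pi(\gamma)\le c\operatorname{Comp}(\pi)\operatorname{Lip}(\pi)$$
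for all test plans on $Y$.

Martio's *approximation modulus* [Mar] of a family $\Gamma$ of rectifiable curves is
$$\operatorname{AM}(\Gamma)=\inf\liminf_n\int\rho_n\,d\mathfrak m.$$
The infimum is over sequences of Borel functions $\rho_n\ge0$ with $\liminf_n\int_\gamma\rho_n\ge1$ for all $\gamma\in\Gamma$.

Four further variations are compared in [APS]. The variation $|Df|_N$ is obtained by relaxing Newtonian functions. The variations $|Df|_{AM}$, $|Df|^0_{am}$ and $|Df|^1_{am}$ are defined by requiring
$$|f(\gamma_b)-f(\gamma_a)|\le\liminf_n\int_\gamma\rho_n,\qquad \gamma:[a,b]\to\Omega,\tag{1.1}$$
outside various negligible sets of curves and of endpoints. We use these variations through (K1) below.

We add one more. Let $|Df|_{pt}(\Omega)$ be the infimum of $\liminf_n\int_\Omega\rho_n\,d\mathfrak m$ over all real-valued Borel representatives of $f$ and all Borel $\rho_n:\Omega\to[0,\infty]$ for which (1.1) holds on **every** rectifiable curve in $\Omega$. Each variation defines a BV space by its finiteness on $X$.

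### Previous results

The relaxation approach is due to Miranda [Mi]. Ambrosio and Di Marino [AD] proved its equivalence with a test plan definition on complete spaces. Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam [DEKS] compared it with Martio's definition under doubling and Poincaré assumptions. The best result known to me is [APS, Theorems 5.1–5.3]:

* **(K1)** In every metric measure space, each of $|Df|_N(\Omega)$, $|Df|_{AM}(\Omega)$, $|Df|^0_{am}(\Omega)$, $|Df|^1_{am}(\Omega)$ lies between $|Df|^\star_{tp}(\Omega)$ and $|Df|(\Omega)$.
* **(K2)** If $X$ is locally complete, then $|Df|(\Omega)=|Df|^\star_{tp}(\Omega)$.

Local completeness is also assumed in the related density theorems of Eriksson-Bique and Poggi-Corradini [EP].

Three questions are left open in [APS]:

1. Does a BV function have a representative with finite *pointwise* variation along AM-almost every curve? This is described there as apparently open even under doubling and Poincaré assumptions.
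2. Can $BV(X)\ne BV^\star_{tp}(X)$?
3. Can the measure $|Df|$ fail to be Radon?

### New results

**Theorem A.** *Let $(X,d,\mathfrak m)$ be a metric measure space such that $X$ is a Borel subset of its completion. For every $f\in L^1(X)$ and every open $\Omega\subset X$,*
$$|Df|(\Omega)=\sup\{V(f;K):K\subset\Omega\text{ compact}\},\tag{1.2}$$
*and the seven variations*
$$|Df|,\quad|Df|_{pt},\quad|Df|_N,\quad|Df|^0_{am},\quad|Df|^1_{am},\quad|Df|_{AM},\quad|Df|^\star_{tp}$$
*take the same value on $\Omega$. In particular, the corresponding BV spaces coincide isometrically.*

Locally complete spaces are exactly those that are *open* in their completions. Theorem A also covers all completely metrizable spaces, all σ-compact spaces, and all Borel subsets of complete spaces.

Let $\operatorname{pV}$ denote pointwise variation over the whole closed parameter interval.

**Theorem B.** *Let $X$ be any metric measure space and let $f\in BV(X)$. There are a Borel representative $f^*:X\to\mathbb R$ and functions $h_n\in\mathcal A(X)$, with $h_n\to f$ in $L^1$ and $\int\operatorname{lip}_a h_n\,d\mathfrak m\to|Df|(X)$, that have the following property. For AM-almost every nonconstant rectifiable curve $\gamma$, we have $h_n\to f^*$ at every point of $\gamma$, and*
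$$\operatorname{pV}(f^*\circ\gamma)\le\liminf_n\int_\gamma\operatorname{lip}_a h_n<\infty.\tag{1.3}$$
*Moreover, $|Df|_{pt}(X)\le|Df|(X)$.*

Call a metric space *analytic* if it is separable and is an analytic subset of its completion. *Analytic determinacy* is the statement that every game on $\mathbb N$ with analytic payoff set is determined.

**Theorem C.**

(a) *The following are equivalent:*

* *analytic determinacy;*
* *the conclusion of Theorem A holds for every analytic metric measure space;*
* *$BV(X)=BV^\star_{tp}(X)$ for every analytic $X\subset\mathbb R^2$ with $\mathcal H^1(X)<\infty$ and $\mathfrak m=\mathcal H^1|_X$.*

(b) *There is, in ZFC, a set $X\subset\mathbb R^2$ with Lebesgue-null complement such that, for Lebesgue measure, $BV^\star_{tp}(X)=L^1(\mathbb R^2)$ and $BV(X)=BV(\mathbb R^2)$. On this space, the total variation measure of the indicator of the unit square is not Radon.*

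Analytic determinacy follows from the existence of a measurable cardinal [M1] and fails in Gödel's constructible universe (see [H]). So if ZFC is consistent, it cannot prove Theorem A with "analytic" in place of "Borel". Theorem B answers Question 1, and Theorem C(b) answers Questions 2 and 3.

The main new step is (1.2), which we prove using Borel determinacy. We use (K2) only on compact spaces.

A one-dimensional forerunner is Fremlin's theorem that a connected space of finite length which is Borel in its completion is path-connected [F, 3G]. I believe the use of games for such connectivity questions goes back to that paper. Theorem B is related to Lahti's theorem [L] that, under doubling and Poincaré assumptions, a strictly convergent sequence has a subsequence converging outside the jump set, up to a set of zero codimension-one measure. Our proof uses instead the lattice argument familiar from capacity theory.

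## 2. Tools

The functional $V(\cdot\,;Y)$ is lower semicontinuous in $L^1$, is positively homogeneous, and does not increase under truncation of $f$ or restriction to a smaller set. These properties follow directly from the definition. We also use the following known facts.

* **(F1)** For $f\in BV(X)$, the set function $|Df|$ extends to a finite outer regular Borel measure ([Mi]; [APS, §4.1]).
* **(F2)** A Lipschitz function $u:K\to[-1,1]$ on a subset of a metric space $Z$ has a Lipschitz extension $Z\to[-1,1]$ with the same $\operatorname{lip}_a$ at every point of $K$ [DGP].
* **(F3)** Every game on a countable set with Borel payoff is determined [M2].
* **(F4)** Given measurable functions $h_n$ with values in $[0,\infty)$ on a finite measure space, there are $\tilde h_n\in\operatorname{conv}\{h_k:k\ge n\}$ converging almost everywhere in $[0,\infty]$ [DS, Lemma A1.1].
* **(F5)** AM is countably subadditive. Moreover, $\operatorname{AM}(\Gamma)=0$ if and only if some $L^1$-bounded sequence of Borel functions $\rho_n\ge0$ satisfies $\int_\gamma\rho_n\to\infty$ for all $\gamma\in\Gamma$ [APS, Proposition 3.5].

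Let $(\phi_j)$ be a locally finite Lipschitz partition of unity, and let $h=\sum_j\phi_jh_j$ with $h_j$ locally Lipschitz near $\operatorname{spt}\phi_j$. The Leibniz inequality applied to $h-c=\sum_j\phi_j(h_j-c)$ gives, for all $x$ and all $c\in\mathbb R$,
$$\operatorname{lip}_a h(x)\le\sum_j\Big(\phi_j(x)\operatorname{lip}_a h_j(x)+|h_j(x)-c|\operatorname{lip}_a\phi_j(x)\Big).\tag{2.1}$$

We set $d(x,\emptyset)=\infty$. The next lemma is standard; we include the proof to show that it needs no completeness.

**Lemma 2.1.** *If open sets $U_k$ increase to $X$ and $f\in L^1(X)$, then $|Df|(X)=\sup_k|Df|(U_k)$.*

*Proof.* Only "$\le$" needs proof, and we may assume that the supremum $M$ is finite. Choose $u_k\in\mathcal A(U_k)$ with $\|u_k-f\|_{L^1(U_k)}\to0$ and $\int_{U_k}\operatorname{lip}_a u_k\,d\mathfrak m\le M+1/k$. Put
$$\Psi_0=0,\qquad\Psi_i=\min\{1,(i\,d(\cdot,X\setminus U_i)-1)^+\},\qquad\phi_i=\Psi_i-\Psi_{i-1}.$$
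The $\phi_i$ form a locally finite Lipschitz partition of unity with $\operatorname{spt}\phi_i\subset U_i$. By Fatou's lemma, the numbers $c_i=\liminf_k\int_{U_k}\phi_i\operatorname{lip}_a u_k\,d\mathfrak m$ satisfy $\sum_ic_i\le M$.

Given $\delta>0$, choose $k(i)\ge i$ such that
$$\int\phi_i\operatorname{lip}_a u_{k(i)}\,d\mathfrak m\le c_i+2^{-i}\delta,\qquad(1+\operatorname{Lip}\phi_i)\|u_{k(i)}-f\|_{L^1(U_i)}\le2^{-i}\delta.$$
Then $u=\sum_i\phi_iu_{k(i)}$ is locally Lipschitz and $\|u-f\|_1\le\delta$. By (2.1) with $c=f(x)$, we have $\int\operatorname{lip}_a u\,d\mathfrak m\le M+2\delta$. Truncate $u$ at a sufficiently high level and let $\delta\to0$. ∎

## 3. A game for the total variation

In this section $\operatorname{Lip}_b(Z)$ is the space of bounded Lipschitz functions on $Z$, and $\langle\sigma,g\rangle=\int\sigma g\,d\mathfrak m$. Compact sets may be empty.

**Proposition 3.1.** *Let $Z$ be a nonempty complete metric space with a finite Radon measure $\mathfrak m$. Let $X\subset Z$ be Borel. Alternatively, let $Z$ be separable and $X\subset Z$ analytic, and assume analytic determinacy. Let $f$ be measurable with $|f|\le1$, and let $a\ge0$ and $\lambda,\varepsilon>0$. Then at least one of the following holds.*

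(i) *There is a compact $F\subset Z\setminus X$ such that, for every closed $C\subset Z$ disjoint from $F$,*
$$\inf_{h\in\operatorname{Lip}_b(Z)}\Big\{\lambda\|f-h\|_1+\int_C\operatorname{lip}_a h\,d\mathfrak m\Big\}\le a+2\varepsilon.$$

(ii) *There are a compact $K\subset X$ and $\sigma\in L^\infty(\mathfrak m)$ such that $\langle\sigma,f\rangle>a$ and*
$$\langle\sigma,h\rangle\le6\varepsilon+\int_K\operatorname{lip}_a h\,d\mathfrak m\qquad\text{for all }h\in\operatorname{Lip}_b(Z)\text{ with }|h|\le1.$$

In the game below, one player offers functions $\sigma$, which may be thought of as divergences of local flows. The other player challenges them on smaller and smaller sets. Weak compactness reduces a winning strategy of either player to a finitely branching tree, whose limit points form $F$ or $K$.

*Proof.* The space $L^2(\mathfrak m)$ is separable, and $\operatorname{Lip}_b(Z)$ is dense in $L^1$ and in $L^2$. All weak topologies below are those of $L^2$. The set $\mathcal G=\{g\in L^2:|g|\le1\}$ is weakly compact.

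**Step 1: partitions of unity.** Put $\lambda_0=\lambda$, $\lambda_n=\lambda_{n-1}+2^{n+1}$ and $\varepsilon_0=\varepsilon$. Recursively for $n\ge1$, use tightness of $\mathfrak m$ to choose points $z^n_1,\dots,z^n_{J_n}$, with $J_n\ge1$, such that the open set $O_n=\bigcup_jB(z^n_j,2^{-n})$ satisfies
$$\lambda_n\mathfrak m(Z\setminus O_n)\le\varepsilon_{n-1}.$$
Then put $\varepsilon_n=\varepsilon_{n-1}/(2J_n)$. Thus
$$J_1\cdots J_n\,\varepsilon_n=2^{-n}\varepsilon.\tag{3.1}$$

Let $\Psi^n_0=0$ and, for $1\le j\le J_n$,
$$\Psi^n_j=\max_{i\le j}\min\{1,(2-2^nd(\cdot,z^n_i))^+\},\qquad\phi^n_j=\Psi^n_j-\Psi^n_{j-1}.$$
Let $\phi^n_0=1-\Psi^n_{J_n}$. The functions $\phi^n_0,\dots,\phi^n_{J_n}$ are nonnegative and $2^{n+1}$-Lipschitz, and they sum to $1$. The function $\phi^n_0$ vanishes on $O_n$. The others have supports of diameter at most $2^{2-n}$.

A *word* of length $|s|=n$ is a sequence $s=(j_1,\dots,j_n)$ with $1\le j_k\le J_k$. Set
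$$w_s=\prod_{k\le n}\phi^k_{j_k},\qquad Z_s=\operatorname{spt}w_s,$$
with $w_\emptyset=1$. Then $Z_{sj}\subset Z_s$ and $\sum_{|s|=n}w_s\le1$. For $n\ge1$ we have $\operatorname{diam}Z_s\le2^{2-n}$. Define
$$S_s=\Big\{\sigma\in L^2:\ |\sigma|\le\lambda_{|s|},\ \ \langle\sigma,h\rangle\le\int w_s\operatorname{lip}_a h\,d\mathfrak m\ \text{ for all }h\in\operatorname{Lip}_b(Z)\Big\}.$$
This set is weakly compact. It equals $\{0\}$ if $Z_s=\emptyset$.

**Step 2: a gluing estimate.** For a closed set $C\subset Z$, define a seminorm on $L^1$ by
$$P^C_s(g)=\inf_{h\in\operatorname{Lip}_b(Z)}\Big\{\lambda_{|s|}\|g-h\|_1+\int_Cw_s\operatorname{lip}_a h\,d\mathfrak m\Big\}.$$
It vanishes if $Z_s\cap C=\emptyset$. Also $P^C_s(g)\le\lambda_{|s|}\|g\|_1$, and $P^C_s(h)\le\int w_s\operatorname{lip}_a h\,d\mathfrak m$ for $h\in\operatorname{Lip}_b(Z)$. By the Hahn–Banach theorem,
$$\text{for each }g\in L^1\text{ there is }\sigma\in S_s\text{ with }\langle\sigma,g\rangle=P^C_s(g).\tag{3.2}$$

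We claim that, for $|s|=n$ and $g\in\mathcal G$,
$$P^C_s(g)\le\varepsilon_n+\sum_{j=1}^{J_{n+1}}P^C_{sj}(g).\tag{3.3}$$
Write $\phi_j=\phi^{n+1}_j$. Take any $h_j\in\operatorname{Lip}_b(Z)$ for $j\ge1$, and put $h_0=0$ and $h=\sum_{j\ge0}\phi_jh_j$. By (2.1) with $c=g(x)$,
$$\lambda_n|g-h|+1_Cw_s\operatorname{lip}_a h\le\sum_{j\ge1}1_Cw_{sj}\operatorname{lip}_a h_j+\sum_{j\ge0}(\lambda_n\phi_j+\operatorname{lip}_a\phi_j)|g-h_j|.$$
Each coefficient in the last sum is at most $\lambda_{n+1}$. The term $j=0$ vanishes on $O_{n+1}$, so its integral is at most $\varepsilon_n$. Integrating and minimizing over the $h_j$ proves (3.3).

**Step 3: the game.** Fix countable norm-dense subsets $\mathcal G^0\subset\mathcal G$ and $S^0_s\subset S_s$. The players are called Flow and Cut. A *state* is a triple $(s,g,e)$, and the initial state is $(\emptyset,f,a)$. From a state $(s,g,e)$ with $|s|=n$, a round is played as follows.

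* Flow chooses $(\sigma_j)_{j\le J_{n+1}}\in\prod_jS^0_{sj}$ such that $\sum_j\langle\sigma_j,g\rangle>e$.
* Cut chooses an index $j$, a function $g'\in\mathcal G^0$ and a rational $e'\ge0$ such that $\langle\sigma_j,g'\rangle>e'+3\varepsilon_{n+1}$.

The new state is $(sj,g',e')$. The first player who fails to make a legal move loses.

In an infinite legal play, each selected $\sigma_j$ is nonzero, so the successive sets $Z_s$ are nonempty. By completeness they intersect in a single point, the *outcome*. Flow wins such a play if and only if the outcome belongs to $X$.

The sets of moves are countable. The infinite legal plays form a closed set, on which the outcome is continuous. The plays in which Cut is the first to break a rule form an open set. Hence Flow's winning set is Borel, or analytic under the alternative hypothesis. The game is therefore determined.

**Step 4: if Cut has a winning strategy, then (i) holds.** We construct a finitely branching tree of finite plays that follow this strategy. Its root is the empty play.

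Consider a node with state $(s,g,e)$, where $|s|=n$. The set
$$Q=\Big\{(\sigma_j)\in\prod_jS_{sj}:\ \sum_j\langle\sigma_j,g\rangle\ge e+\varepsilon_n\Big\}$$
is weakly compact. Given $(\sigma_j)\in Q$, choose $\tau_j\in S^0_{sj}$ with $\|\tau_j-\sigma_j\|_1<\varepsilon_{n+1}$. Since $J_{n+1}\varepsilon_{n+1}<\varepsilon_n$, the tuple $(\tau_j)$ is a legal move for Flow. The strategy's reply $(j,g',e')$ satisfies
$$\langle\sigma_j,g'\rangle>e'+2\varepsilon_{n+1}.\tag{3.4}$$
For a fixed reply, (3.4) is a weakly open condition on the tuple. So we can select finitely many of these rounds such that every element of $Q$ satisfies (3.4) for one of them. The selected rounds define the children of the node.

Let $F$ be the set of outcomes of the infinite branches. The branches form a compact space, so $F$ is compact. Since the strategy is winning, $F\cap X=\emptyset$.

Let $C$ be closed and disjoint from $F$. Call a node *heavy* if its state satisfies $P^C_s(g)>e+2\varepsilon_{|s|}$. At a heavy node, use (3.2) to choose $\sigma_j\in S_{sj}$ with $\langle\sigma_j,g\rangle=P^C_{sj}(g)$. We take the functionals supplied by Hahn–Banach, so that also $\langle\sigma_j,\cdot\rangle\le P^C_{sj}$. By (3.3), this tuple belongs to $Q$. Hence some child $(sj,g',e')$ satisfies
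$$P^C_{sj}(g')\ge\langle\sigma_j,g'\rangle>e'+2\varepsilon_{n+1},$$
and this child is heavy.

If the root were heavy, there would be an infinite branch of heavy nodes. Along it $P^C_s\ne0$, so every $Z_s$ meets $C$. The outcome would then lie in $C\cap F$, which is impossible. Thus $P^C_\emptyset(f)\le a+2\varepsilon$, which is (i).

**Step 5: if Flow has a winning strategy, then (ii) holds.** Now a *node* $v$ consists of a finite play that follows this strategy and ends with a move $(\sigma_j)$ of Flow, together with one index $j$. If that move was made at the word $t$, write $s(v)=tj$ and $\sigma_v=\sigma_j\in S_{s(v)}$.

Flow's first move gives $J_1$ root nodes. Let $\sigma$ be the sum of their functions $\sigma_v$. Then $\sigma\in L^\infty$ and $\langle\sigma,f\rangle>a$.

Let $v$ be a node with index $j$ and $|s(v)|=n$. Consider the weakly compact set
$$Q_v=\{g\in\mathcal G:\langle\sigma_v,g\rangle\ge5\varepsilon_n\}.$$
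For $g\in Q_v$, choose $g'\in\mathcal G^0$ and a rational $e'$ such that
$$J_{n+1}\lambda_{n+1}\|g-g'\|_1<\varepsilon_n,\qquad\langle\sigma_v,g\rangle-5\varepsilon_n<e'<\langle\sigma_v,g\rangle-4\varepsilon_n.$$
Then $e'>0$ and $\langle\sigma_v,g'\rangle>e'+3\varepsilon_n$, so $(j,g',e')$ is a legal move for Cut. The strategy's reply $(\tau_i)$ satisfies $\sum_i\langle\tau_i,g'\rangle>e'$, and therefore
$$\langle\sigma_v,g\rangle<6\varepsilon_n+\sum_i\langle\tau_i,g\rangle.\tag{3.5}$$
For a fixed reply, this condition is weakly open in $g$. Select finitely many of these continuations such that every $g\in Q_v$ satisfies (3.5) for one of them. Each selected continuation gives a *block* of $J_{n+1}$ children of $v$, one for each index $i$.

We obtain finitely many finitely branching trees. Their infinite branches are plays that follow Flow's strategy. The outcomes of these branches therefore form a compact set $K\subset X$. The closed sets
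$$K_n=\bigcup_{|s(v)|=n}Z_{s(v)}$$
decrease. König's lemma, applied to the nodes $v$ for which $Z_{s(v)}$ contains a given point, shows that $\bigcap_nK_n=K$.

Fix $h\in\operatorname{Lip}_b(Z)$ with $|h|\le1$. Start with the list of roots and proceed level by level. Discard a listed node $v$ if $h\notin Q_v$. Otherwise replace it by a block for which (3.5) holds with $g=h$.

At level $n$, each such operation lowers the sum of $\langle\sigma_v,h\rangle$ over the list by less than $6\varepsilon_n$. The listed nodes have pairwise distinct words, so there are at most $J_1\cdots J_n$ of them. By (3.1), the list $\mathcal L_n$ at level $n$ satisfies
$$\langle\sigma,h\rangle\le6\varepsilon+\sum_{v\in\mathcal L_n}\langle\sigma_v,h\rangle\le6\varepsilon+\sum_{v\in\mathcal L_n}\int w_{s(v)}\operatorname{lip}_a h\,d\mathfrak m\le6\varepsilon+\int_{K_n}\operatorname{lip}_a h\,d\mathfrak m.$$
Letting $n\to\infty$ gives (ii). ∎

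### Proof of Theorem A

The hypothesis passes to open subsets, so we may take $\Omega=X$. In (1.2), the inequality "$\ge$" follows by restriction.

For the converse, note that σ-finiteness and outer regularity make $X$ an increasing union of open sets of finite measure. By Lemma 2.1 we may assume $\mathfrak m(X)<\infty$. By truncation, lower semicontinuity and scaling we may assume $|f|\le1$. We may also assume that $X\neq\emptyset$ and that $M=\sup_KV(f;K)$ is finite.

Regard $\mathfrak m$ as a measure on the completion $Z$ of $X$. Apply Proposition 3.1 with $a=M+6\varepsilon$ and any $\lambda>0$.

*Alternative (ii) is impossible.* Suppose it holds with $K$ and $\sigma$. Locally Lipschitz functions on $K$ are Lipschitz. By truncation and (F2), there are Lipschitz functions $u_k:Z\to[-1,1]$ with
$$u_k\to f\text{ in }L^1(K),\qquad\int_K\operatorname{lip}_a u_k\,d\mathfrak m\to V(f;K).$$
Choose also Lipschitz functions $v_k:Z\to[-1,1]$ converging to $f$ in $L^1(Z)$. Put
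$$\eta_k=\min\{1,(2-k\,d(\cdot,K))^+\},\qquad h_k=\eta_ku_k+(1-\eta_k)v_k.$$
Then $h_k=u_k$ near $K$. Since $\mathfrak m(\{0<d(\cdot,K)<2/k\})\to0$, we have $h_k\to f$ in $L^1(Z)$. Testing (ii) with $h_k$ gives
$$a<\langle\sigma,f\rangle\le6\varepsilon+V(f;K)\le a,$$
a contradiction.

*So alternative (i) holds.* Let $C_k=\{d(\cdot,F)\ge1/k\}$. Choose Lipschitz functions $h_k$, truncated so that $|h_k|\le1$, with
$$\lambda\|f-h_k\|_1+\int_{C_k}\operatorname{lip}_a h_k\,d\mathfrak m\le a+3\varepsilon.$$
By weak compactness and Mazur's lemma, there are $\tilde h_k\in\operatorname{conv}\{h_i:i\ge k\}$ converging in $L^2$ to some $u_\lambda$. They satisfy the same inequality, because the sets $C_k$ increase. For the open subsets $U_l=X\cap\{d(\cdot,F)>1/l\}$ of $X$, it follows that
$$\lambda\|f-u_\lambda\|_1+|Du_\lambda|(U_l)\le a+3\varepsilon.$$
Since $F$ is closed and disjoint from $X$, the sets $U_l$ increase to $X$. By Lemma 2.1 we may replace $U_l$ by $X$.

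Now let $\lambda\to\infty$. Then $u_\lambda\to f$ in $L^1$, so $|Df|(X)\le M+9\varepsilon$. This proves (1.2).

A test plan on a compact set $K\subset X$ is a test plan on $X$ with the same constants. By (1.2), and by (K2) applied to each $K$,
$$|Df|(X)=\sup_K|Df|^\star_{tp}(K)\le|Df|^\star_{tp}(X).$$
Together with (K1), this identifies all the variations except $|Df|_{pt}$. Integrating (1.1) against a test plan and using Fatou's lemma gives $|Df|^\star_{tp}(X)\le|Df|_{pt}(X)$. The remaining inequality $|Df|_{pt}(X)\le|Df|(X)$ is part of Theorem B, which is proved independently below. ∎

Under analytic determinacy, the same proof applies to analytic spaces.

## 4. Proof of Theorem B

Write $E(u)=\int\operatorname{lip}_a u\,d\mathfrak m$ and $\nu=|Df|$. Call a sequence $(h_n)\subset\mathcal A(X)$ *optimal* for $f$ if $h_n\to f$ in $L^1$ and $\limsup_nE(h_n)\le\nu(X)$. In that case $E(h_n)\to\nu(X)$. Applying the definition of $\nu$ on $X\setminus A$ gives
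$$\limsup_n\int_A\operatorname{lip}_a h_n\,d\mathfrak m\le\nu(A)\qquad\text{for every closed }A\subset X.\tag{4.1}$$
If a curve $\gamma$ of length $r\in(0,\infty)$ passes through $x$, then every $u\in\mathcal A(X)$ satisfies
$$|u(x)|\le\int_\gamma\Big(\frac{|u|}r+\operatorname{lip}_a u\Big).\tag{4.2}$$

Call a set *exceptional* if the nonconstant rectifiable curves that meet it form an AM-null family. In Steps 1–4 we construct an optimal sequence that has a finite limit outside an exceptional set.

**Step 1: reduction to $f\ge0$.** Let $(h_n)$ be optimal. The functions $(h_n-1/n)^+$ and $(-h_n-1/n)^+$ converge in $L^1$ to $f^+$ and $f^-$. Their asymptotic Lipschitz constants are at most $\operatorname{lip}_a h_n$ and are supported in disjoint sets. Hence
$$|Df^+|(X)+|Df^-|(X)\le|Df|(X).$$
So the difference of optimal sequences for $f^+$ and $f^-$ is optimal for $f$. We may therefore assume $f\ge0$.

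**Step 2: choice of the sequence.** Start with a nonnegative optimal sequence. Convex combinations of its tails are again optimal. By (F4), applied to the measure $\nu$, we may assume that $h_n$ converges in $[0,\infty]$ at $\nu$-almost every point.

By the definition of $\nu(X)$, there are positive numbers $\delta_k\downarrow0$ such that
$$u\in\mathcal A(X),\ \ \|u-f\|_1\le\delta_k\quad\Longrightarrow\quad E(u)\ge\nu(X)-2^{-k}.\tag{4.3}$$
Pass to a subsequence with
$$E(h_k)\le\nu(X)+2^{-k},\qquad\sum_{i\ge k}\|h_i-f\|_1\le\delta_k.$$

**Step 3: approximate maxima and minima are optimal.** Fix $n$. Define $M_{k,n}$ for $k\le n$ by downward induction, starting from $M_{n,n}=h_n$. Given $M_{k+1,n}$, choose $c\in(0,1/n)$ such that the set $\{h_k-M_{k+1,n}=c\}$ is $\mathfrak m$-null, and put
$$M_{k,n}=\max\{M_{k+1,n},h_k-c\},\qquad u=\min\{M_{k+1,n}+c,h_k\}.$$
By induction,
$$h_n\le M_{k,n}\le\max_{k\le i\le n}h_i\le M_{k,n}+1/n.\tag{4.4}$$
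Also $\min\{h_n,h_k\}\le u\le h_k$. Thus $M_{k,n}$ and $u$ belong to $\mathcal A(X)$ and are within $\delta_k$ of $f$ in $L^1$.

Near any point outside the chosen null set, $M_{k,n}$ and $u$ agree with $M_{k+1,n}$ and $h_k$, up to order and additive constants. Hence
$$E(M_{k,n})+E(u)=E(M_{k+1,n})+E(h_k).$$
By (4.3), $E(M_{k,n})\le E(M_{k+1,n})+2^{1-k}$. Consequently $E(M_{k,n})\le\nu(X)+2^{2-k}$.

The symmetric construction gives functions $L_{k,n}$ with the same $L^1$ and energy bounds and with
$$L_{k,n}-1/n\le\min_{k\le i\le n}h_i\le L_{k,n}\le h_n.\tag{4.5}$$
For any choice of $n(k)\ge k$, both $(M_{k,n(k)})_k$ and $(L_{k,n(k)})_k$ are optimal. By (4.1), the functions $w_{k,n}=M_{k,n}-L_{k,n}\ge0$ therefore satisfy
$$\|w_{k,n}\|_1\le2\delta_k,\qquad\limsup_{k\to\infty}\,\sup_{n\ge k}\int_A\operatorname{lip}_a w_{k,n}\,d\mathfrak m\le2\nu(A)\tag{4.6}$$
for every closed $A$.

**Step 4: the set of divergence is exceptional.** For $t>0$ let
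$$D_t=\{\limsup_nh_n>\liminf_nh_n+t\}.$$
This Borel set is $\nu$-null. By (4.4) and (4.5), $\liminf_nw_{k,n}\ge t$ on $D_t$ for every $k$. Let $\Gamma_t(A)$ be the family of rectifiable curves of length at least $t$ that meet $D_t\cap A$.

Let $A$ be closed, let $0<r<t$, and put $A_r=\{d(\cdot,A)\le r\}$. Each curve in $\Gamma_t(A)$ has a subcurve of length $r$ through a point of $D_t\cap A$, and this subcurve lies in $A_r$. By (4.2), for each fixed $k$ the sequence
$$\rho_n=\frac1t\Big(\frac{w_{k,n}}r+1_{A_r}\operatorname{lip}_a w_{k,n}\Big),\qquad n\ge k,$$
is admissible for $\operatorname{AM}(\Gamma_t(A))$. Use (4.6), letting first $k\to\infty$ and then $r\to0$. This gives
$$\operatorname{AM}(\Gamma_t(A))\le2\nu(A)/t.$$

Let $U\supset D_t$ be open. It is a countable union of closed sets, with each point in at most two of them. For $U\ne X$, take the sets $\{2^{-i-1}\le d(\cdot,X\setminus U)\le2^{-i}\}$, $i\in\mathbb Z$. Countable subadditivity gives
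$$\operatorname{AM}(\Gamma_t(X))=\operatorname{AM}(\Gamma_t(U))\le4\nu(U)/t.$$
By outer regularity of $\nu$, we get $\operatorname{AM}(\Gamma_t(X))=0$. Taking the union over $t=1,1/2,1/3,\dots$ shows that $\{\liminf_nh_n<\limsup_nh_n\}$ is exceptional.

If a nonconstant rectifiable curve $\gamma$ meets $\{h_n\to\infty\}$, then (4.2) gives $\int_\gamma(h_n+\operatorname{lip}_a h_n)\to\infty$. By (F5), this set is exceptional too.

**Step 5: conclusion.** Return to a general $f$, with the optimal sequence obtained from Steps 1–4. It has bounded energies and converges to $f$ at $\mathfrak m$-almost every point. Put $f^*=\lim_nh_n$ wherever a finite limit exists, and $f^*=0$ elsewhere. This is a Borel representative of $f$.

On AM-almost every nonconstant rectifiable curve, $h_n\to f^*$ at every point. Pointwise variation is lower semicontinuous under pointwise convergence, which gives the first inequality in (1.3). The curves with $\int_\gamma\operatorname{lip}_a h_n\to\infty$ form an AM-null family by (F5), which gives the second.

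Finally, use (F5) to choose Borel functions $\tilde\rho_n\ge0$ with $\|\tilde\rho_n\|_1\le1$ and with $\int_\gamma\tilde\rho_n\to\infty$ on all the excluded nonconstant curves. For each $\varepsilon>0$, the functions $f^*$ and $\rho_n=\operatorname{lip}_a h_n+\varepsilon\tilde\rho_n$ satisfy (1.1) on every rectifiable curve. Hence $|Df|_{pt}(X)\le|Df|(X)+\varepsilon$. ∎

## 5. Proof of Theorem C

For $A\subset\{0,1\}^{\mathbb N}$, let $\mathsf G(A)$ be the game in which players I and II alternately choose digits $i_1,j_1,i_2,j_2,\dots$. Player II wins if the resulting sequence lies in $A$.

**Proposition 5.1.** *If $\mathsf G(A)$ is undetermined, there are a set $X\subset\mathbb R^2$, on which $\mathcal H^1$ is a finite Radon measure, and a function $f:X\to\{0,1\}$ with*
$$|Df|^\star_{tp}(X)=0,\qquad|Df|(X)=\infty.$$
*If $A$ is analytic, so is $X$.*

*Proof.* Let $p=(0,0)$, $q=(1,0)$ and $R=[0,1]\times[-\frac12,\frac12]$. For $i,j\in\{0,1\}$ put
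$$T_{ij}(z)=\frac z8+\Big(\frac i2+\frac3{16},\ \frac{(-1)^j}8\Big).$$
The four squares $T_{ij}R$ are disjoint and lie in the interior of $R$. Let $G$ be the union of the eight closed segments joining $(i/2,0)$ to $T_{ij}p$ and joining $T_{ij}q$ to $((i+1)/2,0)$.

For a word $u=i_1j_1\cdots i_nj_n$, possibly empty, put $T_u=T_{i_1j_1}\circ\cdots\circ T_{i_nj_n}$. Let $W=\bigcup_uT_uG$. Then
$$\mathcal H^1(W)\le\sum_n4^n8^{-n}\mathcal H^1(G)<\infty.$$

For an infinite sequence $\omega$, let $\kappa(\omega)$ be the point common to the squares $T_uR$, as $u$ runs over the even-length initial segments of $\omega$. The map $\kappa$ is continuous and injective, and its image is $\mathcal H^1$-null. The image is disjoint from $W$, because $G$ misses the interiors of the four squares. Put
$$Y=W\cup\kappa(\{0,1\}^{\mathbb N}),\qquad X_A=W\cup\kappa(A)\cup\big(([-1,0]\cup[1,2])\times\{0\}\big).$$
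Note that $Y=G\cup\bigcup_{i,j}T_{ij}Y$. We call the two added segments the *tails*.

*Claim 1. No curve in $X_A$ joins $p$ to $q$.*

Suppose $\gamma$ is such a curve. Say that it *crosses* $u$ if some subcurve lies in $T_uY$ and joins the vertical sides of $T_uR$. It crosses the empty word.

Suppose $\gamma$ crosses $u$, and let $i\in\{0,1\}$. A further subcurve then traverses the closed vertical strip spanned by $T_{ui0}R$ and $T_{ui1}R$, staying inside that strip. The part of $T_uY$ in the strip is $T_{ui0}Y\cup T_{ui1}Y$, and these two sets are at positive distance. So $\gamma$ crosses $uij$ for some $j$.

Player II can therefore ensure that every word played is crossed. The limit point then belongs to the compact image of $\gamma$, and hence to $X_A$. This is a winning strategy for II, a contradiction.

*Claim 2. Every locally Lipschitz function $h$ on $X_A$ satisfies $|h(p)-h(q)|\le\int_W\operatorname{lip}_a h\,d\mathcal H^1$.*

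Call $u$ *bad* if
$$|h(T_up)-h(T_uq)|>\int_{T_uW}\operatorname{lip}_a h\,d\mathcal H^1.$$
For any digits $j,j'$, integration along four segments gives
$$\begin{aligned}|h(T_up)-h(T_uq)|\le{}&\int_{T_uG}\operatorname{lip}_a h\,d\mathcal H^1+|h(T_{u0j}p)-h(T_{u0j}q)|\\&+|h(T_{u1j'}p)-h(T_{u1j'}q)|.\end{aligned}\tag{5.1}$$
The sets $T_uG$, $T_{u0j}W$ and $T_{u1j'}W$ are disjoint up to finitely many points. So if $u$ is bad, there is $i$ such that both $ui0$ and $ui1$ are bad.

On the other hand, suppose that $h$ is $L$-Lipschitz on $X_A\cap T_uR$. Iterating (5.1) $k$ times gives
$$|h(T_up)-h(T_uq)|\le\int_{T_uW}\operatorname{lip}_a h\,d\mathcal H^1+L\,2^k8^{-k},$$
so $u$ is not bad.

If the empty word were bad, player I could keep every word bad. Since $h$ is locally Lipschitz, the limit point would lie outside $X_A$. This would be a winning strategy for I, which proves the claim.

Let $f$ be the indicator of the path component of $p$ in $X_A$. It is constant along every curve. In particular it is constant on each segment, so it is $\mathcal H^1$-measurable. By Claim 1, it equals $1$ on the left tail and $0$ on the right tail.

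Let $h_n\in\mathcal A(X_A)$ converge to $f$ in $L^1$. There are points $x_n$ and $y_n$ in the left and right tails with $h_n(x_n)\to1$ and $h_n(y_n)\to0$. Claim 2 and integration along the tails give
$$|h_n(x_n)-h_n(y_n)|\le\int_{X_A}\operatorname{lip}_a h_n\,d\mathcal H^1.$$
Hence $|Df|(X_A)\ge1$.

Finally, let
$$X=\bigcup_{n\ge1}\big(8^{-n}X_A+(0,2^{-n})\big),$$
and copy $f$ to each piece. The pieces are disjoint and open in $X$. The measure $\mathcal H^1|_X$ is finite and is carried by countably many compact segments in $X$, so it is Radon. The set $X$ is analytic if $A$ is.

The integral $\int\operatorname{lip}_a h\,d\mathcal H^1$ is scale invariant. Each piece therefore contributes at least $1$, and $|Df|(X)=\infty$. Since $f$ is constant along every curve, $|Df|^\star_{tp}(X)=0$. ∎

**Proof of Theorem C(a).** The first statement implies the second by Section 3, and the second implies the third.

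Suppose analytic determinacy fails. By the standard coding of integer moves as binary blocks, with a dummy move to interchange the players, some game $\mathsf G(A)$ with $A$ analytic is undetermined. Proposition 5.1 then shows that the third statement fails. ∎

**Proof of Theorem C(b).** Let $B\subset\mathbb R^2$ be a Bernstein set, so that both $B$ and its complement meet every uncountable compact set. Let $S\subset\mathbb R$ be the union of the rational translates of the middle-thirds Cantor set. Put
$$N=(S\times\mathbb R)\cup(\mathbb R\times S),\qquad X=(\mathbb R^2\setminus N)\cup B.$$
The set $N$ is null and σ-compact. So $X$ has null complement, and Lebesgue measure is Radon on $X$.

One coordinate projection of any nonconstant curve contains an interval. The image of the curve therefore meets $N$ in an uncountable σ-compact set, and so it meets $N\setminus B$. Thus every curve in $X$ is constant, and $BV^\star_{tp}(X)=L^1$.

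Let $O\subset\mathbb R^2$ be open, and let $h\in\mathcal A(X\cap O)$ have integrable $\operatorname{lip}_a h$. Since $X$ is dense, $h$ extends to a locally Lipschitz function on an open set $O'$ with $X\cap O\subset O'\subset O$. The extension satisfies $|\nabla h|\le\operatorname{lip}_a h$ almost everywhere.

The set $O\setminus O'$ is σ-compact and misses $B$, so it is countable. Almost every horizontal or vertical line avoids it. By the characterization of Sobolev functions through absolute continuity on lines, $h\in W^{1,1}(O)$.

Lower semicontinuity now shows that $|Df|(X\cap O)$ is at least the classical total variation of $f$ in $O$. Smooth approximation and truncation give the reverse inequality. Hence $BV(X)=BV(\mathbb R^2)$.

For $f=1_Q$ with $Q=(0,1)^2$, we obtain $|Df|(X\cap O)=\mathcal H^1(O\cap\partial Q)$ for every open $O$. In particular $|Df|(X)=4$. Let $K\subset X$ be compact. Since $\partial Q\subset N$, the set $K\cap\partial Q$ is a compact subset of $B$, and so it is countable. Therefore
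$$|Df|(K)\le\inf_{O\supset K}\mathcal H^1(O\cap\partial Q)=0.$$
Thus $|Df|$ is not Radon. ∎
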